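\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\rK}{\mathsf{rK}}
\newcommand{\pK}{\mathsf{pK}}
\newcommand{\rKP}{\mathsf{rKP}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Loc}{\mathrm{Locate}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}

\title{Coding with Vanishing Overhead\\ and Its Applications to Randomized Kolmogorov Complexity}
\author{Claude}
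\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirahara, Lu, and Nanashima (FOCS'24) proved that one-way functions do not exist if and only if, for every samplable distribution $\D$ of pairs $(x,y)$, the string $x$ can typically be compressed given $y$ to $\log(1/\D(x\mid y))+O(\log n)$ bits, in polynomial time and without shared randomness.

We reduce the overhead in this theorem from $O(\log n)$ bits to $1/\poly(n)$ bits. This is optimal up to the vanishing term. We also obtain the following consequences.
\begin{enumerate}
\item One-way functions do not exist if and only if randomized polynomial-time Kolmogorov complexity exceeds unbounded Kolmogorov complexity by only $O(1)$ in expectation on every samplable distribution. They also do not exist if and only if its prefix version satisfies average-case symmetry of information with error $O(1)$.
\item A distribution that uniform private-coin algorithms cannot compress to $\kappa$ bits has uniform next-bit pseudoentropy $\kappa$. This is a lossless uniform version of a theorem of Haitner, Mazor, and Silbak (ITCS'23). The previous bound was $(1-\epsilon)\kappa-O(\log n)$.
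\end{enumerate}
The main tool is a deterministic arithmetic code whose encoder and decoder may use slightly different next-bit probabilities. It encodes every string within $1/\poly(n)$ bits of its information content.
\end{abstract}

\tableofcontents

\section{Introduction}

A string $x$ drawn from a distribution $\D$ carries $\log(1/\D(x))$ bits of information, and it has a description of that length. To see this, list the strings by decreasing probability and give the $i$-th one the $i$-th shortest codeword. The algorithmic form of this fact is Levin's coding theorem \cite{Lev74}: if $\D$ is computable, then the Kolmogorov complexity of $x$ satisfies
\[
\K(x)\le \log\frac1{\D(x)}+O(1).
\]
Neither statement bounds the time needed to find the description or to recover $x$ from it.

Arithmetic coding makes both tasks efficient when the conditional probability of each bit, given the earlier bits, can be computed exactly. For a distribution given by a polynomial-time sampler, one can usually hope only to \emph{estimate} these probabilities by a randomized algorithm. An encoder and a decoder with independent coins then hold different numbers, and ordinary arithmetic decoding fails. This is the setting of \emph{randomized Kolmogorov complexity} $\rK^t(x\mid y)$, the least length of a randomized program that on input $y$ outputs $x$ within $t$ steps with probability at least $2/3$.

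Hirahara, Lu, and Nanashima \cite{HLN24} overcame this difficulty by adding $O(\log n)$ bits to the codeword, which make the two parties round their estimates in the same way. We ask whether these bits are needed: \emph{must an efficient code without shared randomness be any longer than the information content?}

\subsection{One-Way Functions and the Overhead of Compression}

If one-way functions exist, then pseudorandom strings are samplable and cannot be compressed efficiently. If they do not exist, then the next bits of every samplable distribution can be predicted on average \cite{IL89,IL90,HN23}. Under that hypothesis, the following results are known.
\begin{enumerate}
\item With \emph{shared} randomness, samplable distributions can be compressed to expected length $\Ent(\D)+O(1)$ \cite{HMS23}.
\item Conditional coding and symmetry of information hold on average for the shared-randomness measure $\pK^{\poly}$, with error $O(\log n)$ \cite{HILNO23}.
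\item Descriptions of length $\K(x)+O(\log^2n)$, with no bound on the decoding time, can be found efficiently on average \cite{Zim24}.
\item With \emph{private} randomness, efficient conditional coding and symmetry of information for $\rK^{\poly}$ hold on average with error $O(\log n)$. Each of these properties is equivalent to the non-existence of one-way functions. This is the main theorem of \cite{HLN24}; see \cite{GNO26} for a recent survey.
\end{enumerate}
The logarithmic term in the last result comes from sending a rounding offset. The offset must keep $n$ numbers away from the rounding boundaries, so it ranges over more than $n$ values.

\subsection{Our Results}

We show that an overhead of $1/\poly(n)$ bits suffices, and we use this to replace the logarithmic errors in the characterization of \cite{HLN24} by constants.

\subsubsection{Sharp Coding and Symmetry of Information versus One-Way Functions}

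A \emph{scheme} is a pair $(\Enc,\Dec)$ of uniform randomized polynomial-time algorithms with independent coins such that $\Dec(\Enc(x,y),y)=x$ with probability at least $1-2^{-n}$, for all $x,y\in\bin^n$. When there is no condition $y$, both algorithms receive $1^n$ in its place. The scheme is \emph{prefix-free} if, with the same probability, the decoder returns $x$ on every extension of the codeword.

Likewise, the \emph{prefix} version $\rKP^t(x\mid y)$ of $\rK^t(x\mid y)$ requires every extension of the program to output $x$ within $t$ steps with probability at least $2/3$. For a complexity measure $\mu$ and $x,y\in\bin^n$, we write the error in symmetry of information as
\[
\Delta_\mu(x,y):=\mu(x\mid y)+\mu(y\mid 1^n)-\mu(x,y\mid 1^n).
\]

\begin{theorem}\label{t:main}
The following are equivalent. Items 2--5 are asserted for every polynomial-time samplable family $\D=\{\D_n\}$ over $\bin^n\times\bin^n$ and every polynomial $q$. Probabilities and expectations are over $(x,y)\sim\D_n$ and the coins of $\Enc$.
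\begin{enumerate}
\item One-way functions do not exist.

\item \textbf{\emph{(Efficient Conditional Coding with Vanishing Overhead)}} There is a scheme such that for infinitely many $n$,
\[
\Prob\Big[|\Enc(x,y)|\le\log\frac1{\D_n(x\mid y)}+\frac1{q(n)}\Big]\ge1-\frac1{q(n)}
\quad\text{and}\quad
\E|\Enc(x,y)|\le \Ent(x\mid y)+\frac1{q(n)}.
\]
There is also a prefix-free scheme that meets both length bounds with two more bits.

\item \textbf{\emph{(Conditional Coding for $\rK^t$ with Constant Overhead)}} There are a polynomial $p$ and a constant $c$ such that for infinitely many $n$,
\[
\Prob\Big[\rK^{p(n)}(x\mid y)\le\log\frac1{\D_n(x\mid y)}+c\Big]\ge1-\frac1{q(n)}.
\]

\item \textbf{\emph{($\rK^t$ Is Within a Constant of $\K$)}} There are a polynomial $p$ and a constant $c$ such that for infinitely many $n$, we have $\E[\rK^{p(n)}(x\mid y)-\K(x\mid y)]\le c$ and, for all $a\ge0$,
\[
\Prob\big[\rK^{p(n)}(x\mid y)>\K(x\mid y)+a\big]\le c\,2^{-a/2}+\frac1{q(n)}.
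\]
Programs that witness this tail bound can be found from $(x,y)$ in randomized polynomial time.

\item \textbf{\emph{(Symmetry of Information with Constant Error)}} There are a polynomial $p$ and a constant $c$ such that for infinitely many $n$, all $t\ge p(n)$, and all $a\ge0$, each of the events
\[
|\Delta_{\rKP^t}(x,y)|>a\qquad\text{and}\qquad|\Delta_{\rK^t}(x,y)-\Delta_{\K}(x,y)|>a
\]
has probability at most $c\,2^{-a/6}+1/q(n)$.
\end{enumerate}
\end{theorem}

The corresponding statements in \cite[Theorem 1.1 and Lemma 5.2]{HLN24} have additive error $O(\log n)$.

The pointwise bound in Item 2 is optimal in the sense that no negative constant can replace the overhead $1/q(n)$. Fix a small $\eta>0$, let $y=1^n$, and let $x$ be uniform, up to exponentially small relative error, on $(1+\eta)2^{n-1}$ strings. There are fewer than $2^{n-1}$ codewords of length below $n-1$. Hence every scheme uses at least $n-1\ge\log(1/\D_n(x\mid y))-2\eta$ bits with probability at least $\eta/(1+\eta)-o(1)$.

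In Items 3--5, an additive constant is the precision to which the measures are defined. For plain complexity, Item 5 has to compare with $\Delta_\K$, because plain $\K$ itself has logarithmic error on samplable distributions. For example, let $y$ encode a uniform $b\in[n]$ and let $x$ consist of $b$ random bits followed by zeros. Then $\K(x,y\mid1^n)\le b+O(1)$, so $\Delta_\K\ge\log n-O(1)$ with probability at least $1/2$.

There is also an almost-everywhere version, which sharpens the average-case statements of \cite[Theorems 1.2 and 1.7]{HLN24}. In that version, the constant in the coding theorem without a condition $y$ can be made independent of the failure probability.

\begin{theorem}\label{t:ae}
Theorem~\ref{t:main} remains true if Item 1 is replaced by the non-existence of infinitely-often one-way functions and ``infinitely many $n$'' is replaced by ``all $n$''. Moreover, under these conditions, for every samplable family $\{\D_n\}$ over $\bin^n$ there are a polynomial $p$ and a constant $c$ such that for all $n,k\ge1$,
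\[
\Prob_{x\sim\D_n}\Big[\rK^{p(n,k)}(x\mid1^n)\le\log\frac1{\D_n(x)}+c\Big]\ge1-\frac1k .
\]
\end{theorem}

Taking $k>1/\D_n(x)$ shows that every $x$ in the support has a program as short as Levin's theorem promises. The theorem adds that the running times of these programs are polynomial on average.

\subsubsection{Worst-Case Coding for Next-Bits Predictable Distributions}

The coding theorem behind these results is unconditional. Below, $\D_n$ is over $\bin^{m(n)}$ for an efficiently computable $m(n)\le\poly(n)$. For a prefix $v$ and a bit $b$, we write $\D_n(b\mid v)$ for the probability that $v$ is followed by $b$.

\begin{definition}[\cite{HLN24}]
A family $\D$ is \emph{next-bits predictable} if for every polynomial $r$ there is a randomized polynomial-time algorithm with the following property. Given $1^n$, a bit $b$, and a proper prefix $v$ of a string in the support of $\D_n$, it approximates $\D_n(b\mid v)$ within $1/r(n)$ with probability at least $1-1/r(n)$.
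\end{definition}

\begin{theorem}\label{t:nbp}
For every next-bits predictable family $\D$ and every polynomial $q$, there is a scheme such that for all $n$ and \emph{every} $x$ in the support of $\D_n$, the bound
\[
|\Enc(x,1^n)|\le\log\frac1{\D_n(x)}+\frac1{q(n)}
\]
holds both with probability at least $1-2^{-n}$ and in expectation over the coins of $\Enc$. A prefix-free scheme achieves this with two more bits. In particular, $\rK^{\poly(n)}(x\mid1^n)\le\log(1/\D_n(x))+O(1)$ for every such $x$.
\end{theorem}

The bounds of \cite[Theorems 1.5 and 1.6]{HLN24} are $\Ent(\D_n)+O(\log n)$ on average and $(1+\epsilon)\log(1/\D_n(x))+O(\log n)$ in the worst case. Theorem~\ref{t:nbp} removes both the factor and the logarithmic term.

Our code tolerates arbitrary, even adversarial, disagreement of inverse-polynomial size between the two predictors (Theorem~\ref{t:robust}). Coding under disagreement is also studied as compression with uncertain priors \cite{HS14} and as mismatch-tolerant coding for language models \cite{AT26a,AT26b,HT26}. Those works allow much larger disagreement, and they do not obtain vanishing overhead for every string.

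\subsubsection{The Uniform Haitner--Mazor--Silbak Theorem}

Haitner, Mazor, and Silbak \cite{HMS23} proved that incompressibility to $\kappa$ bits implies next-bit pseudoentropy $\kappa-2$, for non-uniform algorithms or with shared randomness. Mazor, Morgan, and Pass \cite{MMP26} recently gave a converse for monotone compression in the non-uniform model. For uniform algorithms with private coins, \cite[Theorem 4.21]{HLN24} gives $(1-\epsilon)\kappa-O(\log n)$.

Call $\D$ \emph{$\kappa$-incompressible} if no scheme has expected length at most $\kappa(n)$ on $\D_n$ for infinitely many $n$. Here the decoder receives $1^n$, and correctness is required only on the support.

\begin{theorem}\label{t:hms}
Every $\kappa$-incompressible family has uniform next-bit pseudoentropy $\kappa$. If incompressibility is assumed only against prefix-free schemes, then the family has uniform next-bit pseudoentropy $\kappa-2$.
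\end{theorem}

\paragraph{What remains open.}
We do not settle whether an existential coding theorem for $\rK^{\poly}$ holds for all samplable distributions with no hypothesis. Our decoders for samplable distributions remain randomized; deterministic coding theorems are tied to open lower bounds \cite{HLO26}. The two extra bits in our prefix-free schemes match the usual bound for exact arithmetic coding, and we do not claim that they are optimal.

\section{Proof Overview}

\subsection{Arithmetic Coding with Two Different Predictors}

View the strings of length $n$ as the leaves of a binary tree, and a codeword as a point $u\in[0,1)$. We start from the technique of \cite{GS91,TVZ05,HLN24}, which rounds every branching probability to a grid shifted by an offset $\alpha$. On any given path, almost all offsets are \emph{good}, meaning that both parties round in the same way. Writing $\alpha$ at the start of the codeword divides $[0,1)$ into polynomially many copies of an arithmetic code. Each string owns a short interval in almost every copy but uses only one of them. This waste is the logarithmic overhead.

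We let the strings trade these intervals, so that each one ends up with a single long interval in a single copy. The choice of $\alpha$ then carries information about $x$. The general idea of recovering the cost of an arbitrary choice is known from bits-back coding \cite{HvC93}. Here it has to work for a single string, with no further message to absorb the recovered bits, and with parties who disagree about which offsets are good.

We \emph{attach} each leaf $x$ to an ancestor $v$ whose probability is polynomially larger than that of $x$. In every copy, $v$ gets a third ``stop'' branch. The stop intervals of the good copies are laid along a line with slight overlaps, and each attached leaf receives a slot on this line. Only polynomially many leaves are attached to $v$, and all have inverse-polynomial relative probability. Approximate knowledge of the line is therefore enough to identify a slot. Each offset gets a goodness weight in $[0,1]$, so that the line depends continuously on the probabilities.

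The attachment must be continuous too, so a leaf is sometimes split between two ancestors. This could halve its slot and cost one bit. Our attachment rule permits splits in only two situations.
\begin{enumerate}
\item The probability of $x$ is slightly above a power of two. Codeword lengths are integers, so half of the slot suffices.
\item The leaf $x$ is one of at most two exceptional leaves at the node. A small reserve at each node pays for giving these leaves a full slot at both ancestors.
\end{enumerate}

\subsection{From Information Content to Kolmogorov Complexity}

Plain $\K(x)$ can be smaller than $\log(1/\D(x))$ by about $\log n$ for most $x$, because the length of a program carries information. Item 4 of Theorem~\ref{t:main} therefore needs a second step. We define a smoothed version $N(x)$ of the rank of $x$ in order of decreasing probability, and show that no injective code beats $\log N(x)$ by more than a constant on average. For each length $\ell$, we then reweight the distribution so that all strings with $N(x)\le2^\ell$ have probability $\Omega(2^{-\ell})$. The reweighted distribution is still predictable, and the decoder learns $\ell$ from the length of the codeword.

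\section{Preliminaries}

\subsection{Notation}

Logarithms are binary, and $\cl(z):=\min\{1,\max\{0,z\}\}$. We write $v\preceq x$ if $v$ is a prefix of $x$, and $z<x$ for lexicographic order. A power of two may have a negative exponent.

We fix a universal machine $U$ with a separate program tape. For every randomized algorithm $A$ there is a string $d_A$ such that $U(d_Ae,y)$ simulates $A(e,y)$ in time polynomial in the running time of $A$. The measure $\K$ is plain Kolmogorov complexity. We use the standard inequalities $\K(x\mid y)-O(1)\le\rK^t(x\mid y)\le\rKP^t(x\mid y)$.

Given $y$, no $\rKP^t$-program for one string is a prefix of such a program for another. By Kraft's inequality, $\sum_x2^{-\rKP^t(x\mid y)}\le1$. Hence, for every distribution $\mathcal E$,
\begin{equation}\label{e:kraft}
\Prob_{x\sim\mathcal E}\Big[\rKP^t(x\mid y)<\log\frac1{\mathcal E(x)}-a\Big]\le2^{-a}.
\end{equation}

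A \emph{model} $P$ on $\bin^n$ specifies a distribution $P(\cdot\mid v)$ on $\bin$ for each $v\in\bin^{<n}$. For $|v|\le n$, put $P(v):=\prod_{i\le|v|}P(v_i\mid v_{<i})$. Let $\|P-Q\|:=\max_v|P(0\mid v)-Q(0\mid v)|$. A model is \emph{$\gamma$-smooth} if all its next-bit probabilities are at least $\gamma$. Its \emph{$\gamma$-smoothing} replaces each next-bit probability $a$ by $\gamma+(1-2\gamma)a$. For $\gamma\le1/4$ and $d\ge0$,
\begin{equation}\label{e:smooth}
a\ge d-\gamma\quad\Longrightarrow\quad\gamma+(1-2\gamma)a\ge(1-2\gamma)d\ge2^{-4\gamma}d .
\end{equation}

We consider families $\{P_y\}$ of models indexed by strings $y$, where the length $n\le\poly(|y|)$ is efficiently computable from $y$. The family is \emph{estimable} if a randomized polynomial-time algorithm, given $(y,v,1^k)$, approximates $P_y(0\mid v)$ within $1/k$ with probability at least $2/3$. Estimable families of functions $\omega_y\colon\bin^n\to[0,\poly(|y|)]$ are defined in the same way. Taking medians makes the failure probability exponentially small.

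\subsection{Useful Tools}

One-way functions are secure against uniform randomized polynomial-time algorithms on all large input lengths. Infinitely-often one-way functions are secure on infinitely many lengths. As usual, we may take both to be length-preserving.

\begin{lemma}[{\cite{IL89,IL90,HN23}; see \cite[Lemma 3.6]{HLN24}}]\label{l:ext}
Suppose that one-way functions (respectively, infinitely-often one-way functions) do not exist. For every samplable family $\D$ and polynomial $r$, there is a randomized polynomial-time algorithm $A$ such that the following holds for infinitely many $n$ (respectively, all $n$). With probability at least $1-1/r(n)$ over $z\sim\D_n$, all $i$ and $b$ satisfy
\[
\big|\Prob[A(z_{<i},1^n)=b]-\D_n(b\mid z_{<i})\big|\le1/r(n).
\]
\end{lemma}

Say that $z$ is \emph{$r$-typical} for a model $M$ if $M(z_i\mid z_{<i})\ge(1-2/r)\,\D_n(z_i\mid z_{<i})$ for all $i$.

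\begin{corollary}\label{c:model}
Let $\D$ be samplable.
\begin{enumerate}
\item Suppose that one-way functions do not exist. For every polynomial $r\ge4$ there is an estimable family of $(1/r(n))$-smooth models $M_n$, indexed by $1^n$, such that for infinitely many $n$, a sample of $\D_n$ is $r(n)$-typical for $M_n$ with probability at least $1-1/r(n)$.
\item Suppose that infinitely-often one-way functions do not exist. There is an estimable family of $(1/r)$-smooth models $M_{n,r}$, indexed by $(1^n,1^r)$, such that for all $n$ and all $r\ge4$, a sample of $\D_n$ is $r$-typical for $M_{n,r}$ with probability at least $1-1/r$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that the algorithm $A$ of Lemma~\ref{l:ext} always outputs a bit. Its output probabilities define a model, which can be estimated at every prefix by repeated runs of $A$. Take its $(1/r)$-smoothing and apply \eqref{e:smooth}. For the second item, use the lemma on the padded family $\D'_{\langle n,r\rangle}:=\D_n$, where $\max\{n,r\}\le\langle n,r\rangle\le\poly(n,r)$.
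\end{proof}

\section{Coding Based on Inexact Next-Bits Prediction}

We first prove a deterministic coding theorem in which the two parties have oracle access to different models. We then derive its consequences for randomized predictors. Oracles return rational next-bit probabilities, and running times may depend polynomially on the bit length of these answers.

\begin{theorem}\label{t:robust}
There are an absolute constant $B_0$ and deterministic oracle algorithms $\Enc$ and $\Dec$ with the following property. Both take $n,k\ge1$ as input and run in time $\poly(n,k)$. Let $B$ be the least power of two with $B\ge B_0nk$. For all models $P,Q$ on $\bin^n$ with $\|P-Q\|\le B^{-27}$ and all $x\in\bin^n$,
\[
\Dec^Q(\Enc^P(x))=x\qquad\text{and}\qquad|\Enc^P(x)|\le\log\frac1{P(x)}+\frac1k .
\]
There is a second such pair that meets the length bound with two more bits and whose decoder returns $x$ on every extension of $\Enc^P(x)$.
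\end{theorem}

We have not optimized the exponent $27$.

\subsection{Proof of Theorem~\ref{t:robust}}

Throughout the proof, $O(\cdot)$ hides absolute constants that do not depend on $B_0$, and $B_0$ is sufficiently large.

Both parties first replace their models by the $(1/B)$-smoothings, which we again call $P$ and $Q$. By \eqref{e:smooth}, this increases $\log(1/P(x))$ by at most $4n/B$. Corresponding next-bit probabilities now differ by a factor of at most $1+B^{-26}$. Thus every node $v\in\bin^{\le n}$ satisfies
\begin{equation}\label{e:close}
|\ln P(v)-\ln Q(v)|\le\varepsilon:=B^{-25}.
\end{equation}
We define all quantities below in terms of $P$. The decoder uses the same definitions with $Q$.

The empty string is called $\rt$. Above it we add a node $\bot$ with $P(\bot):=1$, and we regard $\bot$ as an ancestor of every leaf. Every node counts as its own ancestor. The parent of $v\ne\bot$ is denoted by $v^-$.

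\paragraph{Attaching leaves to nodes.}
Put $\beta:=18n/B$, so that $1/B\le\beta<1/4$. For $p=s2^{-j}$ with $s\in[1,2)$ and $j\in\mathbb Z$, define
\[
\sigma(p):=2^{-j}\Big(1+\cl\Big(\frac{s-1-2\beta}{\beta}\Big)\Big),
\qquad
\pi(p):=\cl\Big(\frac{|s-1-5\beta/2|}{\beta}-\frac12\Big).
\]
The function $\sigma$ is a continuous staircase that climbs from one power of two to the next while $s\in[1+2\beta,1+3\beta]$. The function $\pi$ vanishes on that range, and it equals $1$ when $s\notin(1+\beta,1+4\beta)$. Both $\sigma(p)/p$ and $\pi(p)$ are $O(B)$-Lipschitz functions of $\ln p$.

For a leaf $x$, write $\pi_x:=\pi(P(x))$ and $T_x:=B^6\sigma(P(x))$. Then
\begin{equation}\label{e:T}
\tfrac12B^6P(x)\le T_x\le2B^6P(x),\qquad\text{and $T_x$ is a power of two whenever $\pi_x>0$.}
\end{equation}
For an ancestor $v$ of $x$, define
\[
h(\bot,x):=3,\qquad h(v,x):=P(v)+\sum_{z\in\bin^n:\ z\succeq v,\ z<x}P(z)\quad(v\neq\bot),
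\]
and
\begin{align*}
\rho(v,x)&:=\cl\Big(\frac{T_x-h(v,x)}{P(x)}\Big),\\
a(v,x)&:=\rho(v,x)-\rho(v^-,x)\quad(v\ne\bot),\qquad a(\bot,x):=\rho(\bot,x),\\
w(v,x)&:=P(x)\cdot\min\{1,\,(1+\pi_x)\,a(v,x)\}.
\end{align*}
One should think of $a(v,x)$ as the fraction of $x$ attached to $v$, and of $w(v,x)$ as the space that $x$ receives there. Sums over $x\succeq v$ will always range over leaves. Put
\[
t(v,x):=\sum_{z\succeq v,\ z<x}w(v,z),\qquad W(v):=\sum_{x\succeq v}w(v,x).
\]
The \emph{slot} of $x$ at $v$ is the interval $[t(v,x),\,t(v,x)+w(v,x))$.

\begin{lemma}\label{l:attach}
The following hold.
\begin{enumerate}
\item All $a(v,x)$ are nonnegative, so the slots at $v$ partition $[0,W(v))$. Every leaf $x$ has an ancestor $v$ with $w(v,x)\ge(1+\pi_x)P(x)/2$.
\item If $\rho(v,x)>0$, then $P(x)\ge P(v)/(2B^6)$.
\item If $v\ne\bot$ and $a(v,x)>0$, then $P(x)\le P(v)/B^4$.
\item We have $W(\bot)=\sum_xP(x)a(\bot,x)$. For $v\neq\bot$, we have $W(v)\le\sum_{x\succeq v}P(x)a(v,x)+2P(v)/B^4$.
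\end{enumerate}
\end{lemma}

\begin{proof}
Every ancestor $v$ of $x$ satisfies $P(v)\le h(v,x)\le4P(v)-P(x)$. If $\rho(v,x)>0$, then $T_x>P(v)$, and \eqref{e:T} gives Item 2. If $\rho(v,x)<1$, then $T_x<4P(v)$, so
\begin{equation}\label{e:small}
\rho(v,x)<1\quad\Longrightarrow\quad P(x)<8P(v)/B^6 .
\end{equation}
If $v\ne\bot$ and $a(v,x)>0$, then $\rho(v^-,x)<1$. Since $P(v^-)\le B\cdot P(v)$, Item 3 follows from \eqref{e:small}.

When we pass from $v$ to its child on the path to $x$, the value $h(\cdot,x)$ drops by at least $P(v)/B$. For $v\neq\bot$ this is a consequence of smoothness, and for $v=\bot$ the drop is at least $1$. Thus $\rho(\cdot,x)$ is nondecreasing along the path, and it ends at $\rho(x,x)=1$ by \eqref{e:small}. If $0<\rho(v,x)<1$, then by \eqref{e:small} the next drop exceeds $P(x)$, so the next value of $\rho$ is $1$. Hence the numbers $a(v,x)$ along the path are nonnegative and sum to $1$, and at most two of them are nonzero. One of them is at least $1/2$, which proves Item 1.

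For Item 4, call $x$ \emph{exceptional at $v$} if $\pi_x>0$ and $0<\rho(v,x)<1$. In that case $T_x$ is a power of two in the open interval $(h(v,x),\,h(v,x)+P(x))$. For $v=\bot$, this interval lies in $(3,4)$, so no leaf is exceptional. For $v\ne\bot$, the intervals of different leaves are disjoint subsets of $(P(v),2P(v))$, which contains at most one power of two. So at most one leaf is exceptional at $v$.

We have $w(v,x)=P(x)a(v,x)$ unless $\pi_x>0$ and $0<a(v,x)<1$, and these conditions make $x$ exceptional at $v$ or at its parent. There is no such leaf for $v=\bot$, and there are at most two for any other $v$. By Item 3, each of them has $w(v,x)\le P(x)\le P(v)/B^4$.
\end{proof}

\paragraph{Capacities.}
The \emph{capacity} of a node $v\ne\bot$ is the mass below $v$ that has not been attached above $v$, plus a reserve:
\[
C(v):=\sum_{x\succeq v}P(x)\big(1-\rho(v^-,x)\big)+\frac{n+1-|v|}{B}\,P(v).
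\]
Thus $P(v)/B\le C(v)\le2P(v)$. For $v\in\bin^{<n}$, put
\[
S(v):=C(v)-C(v0)-C(v1)=\sum_{x\succeq v}P(x)a(v,x)+\frac{P(v)}B,
\qquad
\varphi(v,b):=\frac{C(vb)}{C(v)} .
\]
By Lemma~\ref{l:attach} and smoothness,
\begin{equation}\label{e:cap}
S(v)\ge\max\Big\{W(v),\frac{P(v)}B\Big\},\qquad
\varphi(v,b)\ge\frac1{2B^2},\qquad
W(\bot)+C(\rt)=Z:=1+\frac{n+1}B .
\end{equation}
Note that $Z$ does not depend on the model.

\paragraph{Offsets.}
For $\alpha\in\{0,\dots,B^2-1\}$, let $\Lambda_\alpha:=\{(\alpha+iB^2)/B^6:i\in\mathbb Z\}$. These grids have spacing $B^{-4}$, and they partition the multiples of $B^{-6}$. Let $\varphi_\alpha(v,b)$ be the largest point of $\Lambda_\alpha$ that is at most $\varphi(v,b)$. By \eqref{e:cap},
\begin{equation}\label{e:round}
(1-1/B)\,\varphi(v,b)\le\varphi_\alpha(v,b)\le\varphi(v,b).
\end{equation}
For $v\in\bin^{<n}$, consider the at most $2n$ numbers $\varphi(v',b)$ with $\rt\preceq v'\preceq v$ and $b\in\bin$. Let $d_v(\alpha)$ be the least distance from one of them to $\Lambda_\alpha$. Define the \emph{goodness} of $\alpha$ for $v$ and its partial sums by
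\[
g_v(\alpha):=\cl\Big(\min\Big\{4B^6d_v(\alpha)-1,\ \ \alpha-1-\frac{B^2W(\bot)}Z\Big\}\Big),\qquad
G_v(\alpha):=\sum_{0\le\alpha'<\alpha}g_v(\alpha'),
\]
and let $\Gamma_v:=G_v(B^2)$ be the total goodness.

A real number is at distance less than $1/(2B^6)$ from at most one of the grids. So the first term in the minimum is below $1$ for at most $2n$ offsets. The second term is below $1$ for at most $B^2W(\bot)/Z+3$ offsets. Using \eqref{e:cap} and $C(\rt)\ge(n+1)/B$, we obtain
\begin{equation}\label{e:Gamma}
\Gamma_v\ \ge\ \frac{B^2C(\rt)}Z-2n-3\ \ge\ \Big(1-\frac{n+4}B\Big)B^2C(\rt)\ \ge\ 1 .
\end{equation}
Finally, for $\xi\in[0,1)$ put
\[
\tau_{v,\alpha}(\xi):=\frac{S(v)}{\Gamma_v}\Big(G_v(\alpha)+\Big(1+\frac1B\Big)\xi\Big).
\]
This map places the stop interval of copy $\alpha$ on the line that holds the slots at $v$.

\paragraph{Decoding a point.}
The following procedure maps a dyadic rational $u\in[0,1)$ to a leaf.

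\begin{framed}
\noindent\textbf{Procedure} $\Loc(u)$
\begin{enumerate}
\item If $Zu<W(\bot)$, output the leaf whose slot at $\bot$ contains $Zu$, and halt.
\item Set $\alpha:=\lfloor B^2u\rfloor$, $v:=\rt$, and $J:=[\alpha/B^2,(\alpha+1)/B^2)$.
\item If $v$ is a leaf, fail. Otherwise split $J$ into consecutive half-open intervals $J_0,J_1,J_*$, where $|J_b|=\varphi_\alpha(v,b)\,|J|$ for $b\in\bin$.
\item If $u\in J_b$ for some $b\in\bin$, set $v:=vb$ and $J:=J_b$, and return to Step 3.
\item Otherwise let $\xi\in[0,1)$ be the relative position of $u$ in $J_*$. Output the leaf whose slot at $v$ contains $\tau_{v,\alpha}(\xi)$, or fail if there is none.
\end{enumerate}
\end{framed}

All the quantities involved can be computed exactly in polynomial time. The value $h(v,x)$ is a sum of at most $n+1$ node probabilities. The slots at $v$ and the number
\[
C(v)=\Big(1+\frac{n+1-|v|}B\Big)P(v)-\sum_{x\succeq v}P(x)\rho(v^-,x)
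\]
involve only leaves with $\rho(v,x)>0$. By Lemma~\ref{l:attach}, these leaves have probability at least $P(v)/(2B^6)$. We find them by searching the subtree of $v$ and pruning every node below this threshold, which keeps at most $2B^6$ nodes per level.

We next bound the effect of the disagreement between the two models.

\begin{lemma}\label{l:stable}
When $P$ is replaced by $Q$ throughout, each of the quantities
\[
\frac{w(v,x)}{P(v)},\qquad\frac{t(v,x)}{P(v)},\qquad W(\bot),\qquad\varphi(v,b),\qquad\frac{\tau_{v,\alpha}(\xi)}{P(v)}
\]
changes by $O(B^{-8})$.
\end{lemma}

\begin{proof}
By \eqref{e:T}, we can write
\[
\rho(v,x)=\cl\Big(B^6\,\frac{\sigma(P(x))}{P(x)}-\min\Big\{\frac{h(v,x)}{P(x)},\,2B^6\Big\}\Big).
\]
By \eqref{e:close}, the first term changes by $O(B^7\varepsilon)$. The ratio $h(v,x)/P(x)$ changes by a factor of at most $e^{2\varepsilon}$, so the second term changes by $O(B^6\varepsilon)$. Also, $\pi_x$ changes by $O(B\varepsilon)$. Hence $\rho(v,x)$, $a(v,x)$, and $w(v,x)/P(x)$ change by $O(B^7\varepsilon)$. All three lie in $[0,1]$.

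The weights $P(x)/P(v)$ for $x\succeq v$ sum to $1$, and each changes by a factor of at most $e^{2\varepsilon}$. It follows that $w(v,x)$, $t(v,x)$, $W(v)$, $C(v)$, and $S(v)$, each divided by $P(v)$, change by $O(B^7\varepsilon)$. In the identity
\[
\varphi(v,b)=P(b\mid v)\cdot\frac{C(vb)/P(vb)}{C(v)/P(v)},
\]
the numerator is at most $2$ and the denominator is at least $1/B$. So $\varphi(v,b)$ changes by $O(B^9\varepsilon)$.

Consequently, $g_v(\alpha)$ changes by $O(B^{15}\varepsilon)$, and $G_v(\alpha)$ and $\Gamma_v$ change by $O(B^{17}\varepsilon)$. Under both models we have $S(v)/P(v)\le2$, $G_v(\alpha)\le\Gamma_v$, and $\Gamma_v\ge1$. Therefore $\tau_{v,\alpha}(\xi)/P(v)$ changes by $O(B^{17}\varepsilon)=O(B^{-8})$.
\end{proof}

We can now give each string an interval on which the decoder is certain to succeed.

\begin{lemma}\label{l:interval}
Given $x$ and oracle access to $P$, one can compute in polynomial time an open interval $I\subseteq(0,1)$ such that $\Loc^Q(u)=x$ for all $u\in I$, and
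\[
|I|\ge\Big(1-\frac\beta2\Big)\cdot\frac{1+\pi_x}2\,P(x).
\]
\end{lemma}

\begin{proof}
All quantities refer to $P$ unless stated otherwise. Find an ancestor $v$ with $w:=w(v,x)\ge(1+\pi_x)P(x)/2$, and let $t:=t(v,x)$. Call $(t+w/B,\ t+w-w/B)$ the \emph{core} of the slot. Since $\rho(v,x)\ge a(v,x)>0$, Lemma~\ref{l:attach} gives
\begin{equation}\label{e:margin}
\frac{w/B}{P(v)}\ge\frac1{4B^7}.
\end{equation}
For large $B_0$, this margin exceeds any fixed multiple of the error in Lemma~\ref{l:stable}. Since $(2n+7)/B\le\beta/2$, it suffices to find an interval of length at least $(1-(2n+7)/B)\,w$.

\emph{Case 1: $v=\bot$.} Let $I$ be the set of $u$ such that $Zu$ lies in the core. Then $I\subseteq(0,1)$ because $W(\bot)<Z$, and
\[
|I|=(1-2/B)\,w/Z\ge(1-(n+3)/B)\,w.
\]
By \eqref{e:margin} and Lemma~\ref{l:stable}, the core lies inside the slot of $x$ at $\bot$ computed from $Q$. So $\Loc^Q$ outputs $x$ in Step 1.

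\emph{Case 2: $v\ne\bot$.} By Lemma~\ref{l:attach}, we have $w\le P(x)\le P(v)/B^4$; in particular, $v$ is not a leaf. Put $\lambda:=S(v)/\Gamma_v$. From \eqref{e:cap} and $\Gamma_v\le B^2$ we get $\lambda\ge P(v)/B^3$, and hence $w\le\lambda/B$.

Since $0\le t<W(v)\le\lambda\Gamma_v$, there is an offset $\alpha$ with
\[
G_v(\alpha)\le t/\lambda<G_v(\alpha)+g_v(\alpha).
\]
This offset has $g_v(\alpha)>0$, and $t+w<\lambda(G_v(\alpha)+1+1/B)$. The whole slot therefore lies in $\tau_{v,\alpha}([0,1))$.

Let $J_*$ be the stop interval at $v$ obtained by following the path to $v$ with offset $\alpha$. Let $I$ consist of the points of $J_*$ whose relative position $\xi$ is mapped into the core by $\tau_{v,\alpha}$. The stop interval takes at least an $S(v)/C(v)$ fraction of the interval at $v$, and the ratios $\varphi$ telescope along the path. By \eqref{e:round},
\[
|J_*|\ge\frac1{B^2}\Big(1-\frac1B\Big)^n\frac{S(v)}{C(\rt)} .
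\]
Together with \eqref{e:Gamma}, this gives
\[
|I|=|J_*|\cdot\frac{(1-2/B)\,w}{(1+1/B)\,\lambda}
\ \ge\ \Big(1-\frac{n+3}B\Big)\frac{\Gamma_v}{B^2C(\rt)}\,w
\ \ge\ \Big(1-\frac{2n+7}B\Big)w .
\]

It remains to follow the run of $\Loc^Q$ on a point $u\in I$. The condition $g_v(\alpha)>0$ has two consequences.
\begin{itemize}
\item We have $Zu\ge Z\alpha/B^2>W(\bot)+B^{-2}$. By Lemma~\ref{l:stable}, the test in Step 1 fails under $Q$, and Step 2 selects $\alpha$.
\item Every $\varphi(v',b)$ with $\rt\preceq v'\preceq v$ is at distance more than $1/(4B^6)$ from $\Lambda_\alpha$. By Lemma~\ref{l:stable}, the rounded values $\varphi_\alpha(v',b)$ are the same under $P$ and $Q$.
\end{itemize}
Thus $\Loc^Q$ reaches Step 5 with exactly the same $v$, $J_*$, and $\xi$. Under $P$, the point $\tau_{v,\alpha}(\xi)$ lies in the core. Divide this point and the endpoints of the slot by the probability of $v$. Then \eqref{e:margin} and Lemma~\ref{l:stable} show that the point remains in the slot of $x$ under $Q$. So the output is $x$.
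\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robust}]
Let $\ell:=\lfloor\log((1+4\beta)/P(x))\rfloor\ge0$, and write $P(x)=s2^{-j}$ with $s\in[1,2)$. We claim that
\[
\frac{1+\pi_x}2\,P(x)\ge(1+\beta)\,2^{-\ell-1}.
\]
There are three cases.
\begin{itemize}
\item If $s\le1+\beta$, then $\ell=j$ and $\pi_x=1$. The left side is at least $2^{-\ell}$.
\item If $1+\beta<s\le1+4\beta$, then $\ell=j$. The left side is at least $P(x)/2=s2^{-\ell-1}$.
\item If $s>1+4\beta$, then $\ell=j-1$ and $\pi_x=1$. The left side equals $s2^{-\ell-1}$.
\end{itemize}
Since $(1-\beta/2)(1+\beta)>1$, the interval $I$ of Lemma~\ref{l:interval} has length greater than $2^{-\ell-1}$.

We finish as in ordinary arithmetic coding. The interval $I\subseteq(0,1)$ contains a multiple of $2^{-\ell-1}$. Its binary expansion is $0.e1$ for a string $e$ with $|e|\le\ell$. The encoder outputs $e$, and the decoder runs $\Loc^Q(0.e1)$.

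The interval $I$ also contains a dyadic interval of length $2^{-\ell-2}$. The second encoder outputs the $\ell+2$ bits that name this interval. The second decoder reads at most $n\log B+3\ge\ell+2$ bits of its input, views them as a binary fraction, and runs $\Loc^Q$ on it. Every extension of the codeword gives a point of $I$.

Finally, we account for the initial smoothing. The number $\ell$ exceeds the information content of $x$ under the original model by at most $\log(1+4\beta)+4n/B\le112n/B\le1/k$.
\end{proof}

\subsection{Corollaries}

\subsubsection{Coding for Next-Bits Predictable Distributions}

A \emph{code} for a family $\{P_y\}$ is a pair of randomized polynomial-time algorithms $\Enc,\Dec$ that both receive $(y,1^k)$. Each has a set of \emph{good} coin strings of probability at least $1-2^{-k}$, and every $x$ is decoded correctly whenever both coin strings are good. The code is prefix-free if this also holds for every extension of the codeword.

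For $k\ge2$, a codeword produced with good coins, preceded by a description of the decoder, is an $\rK$-program for $x$ given $(y,1^k)$. If the code is prefix-free, it is an $\rKP$-program.

\begin{corollary}\label{c:code}
Every estimable family $\{P_y\}$ has a code such that, for every $x$, the bound
\[
|\Enc(x)|\le\log\frac1{P_y(x)}+\frac1k
\]
holds for all good coins and also in expectation over all coins. It has a prefix-free code that achieves this with two more bits.
\end{corollary}

\begin{proof}
Use Theorem~\ref{t:robust} with parameter $4k$, and put $\gamma:=B^{-27}/4$. Amplify the estimator for accuracy $\gamma$ until its failure probability is at most $2^{-n}\delta$, where $\delta$ is fixed below, and clamp its answers to $[0,1]$.

Each party draws one coin string and uses it for all calls to the estimator. This fixes an entire model. Call the coins good if this model is within $\gamma$ of $P_y$. By a union bound over the nodes, they are good with probability at least $1-\delta$. Each party runs its algorithm from Theorem~\ref{t:robust} on the $\gamma$-smoothing of its own model.

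With good coins, each smoothed model is within $2\gamma$ of $P_y$. The two are then within $B^{-27}$ of each other, so decoding succeeds. By \eqref{e:smooth}, the length is at most
\[
\log\frac1{P_y(x)}+4n\gamma+\frac1{4k}\le\log\frac1{P_y(x)}+\frac1{2k}.
\]
With arbitrary coins, smoothness bounds the length by $L:=n\log(1/\gamma)+3$. Taking $\delta:=2^{-k}/(2kL)$ gives the bound in expectation. The same argument applies to the prefix-free pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nbp}]
Let $r:=8m(n)q(n)$, and take a predictor with parameter $3r$. On a prefix $v$, run it for the bit $0$, clamp the answer to $[0,1]$, round it to a dyadic rational with error at most $1/(3r)$, and output $0$ with that probability. Otherwise output $1$. The output probabilities of this algorithm form an estimable model, which is within $1/r$ of $\D_n$ on every proper prefix of a string in the support.

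Let $M_n$ be its $(1/r)$-smoothing. By \eqref{e:smooth}, every $x$ in the support satisfies
\[
\log\frac1{M_n(x)}\le\log\frac1{\D_n(x)}+\frac1{2q(n)}.
\]
Apply Corollary~\ref{c:code} to $\{M_n\}$ with $k:=2q(n)+n$.
\end{proof}

\subsubsection{Competing with Every Injective Code}

The next lemma shows that estimable models can be reweighted. Its proof estimates the weight of a subtree by sampling, an idea that goes back to Goldberg and Sipser \cite{GS91}. We suppress the index $y$.

\begin{lemma}\label{l:reweight}
Let $P$ be an estimable family of models and $\omega\colon\bin^n\to[0,\poly(|y|)]$ an estimable family of functions. There is an estimable family of models $P^\omega$ with
\[
P^\omega(x)=P(x)\cdot\frac{1+\omega(x)}{1+\E_{z\sim P}\omega(z)} .
\]
\end{lemma}

\begin{proof}
Let $F(v)$ be the expectation of $1+\omega(z)$ when $z$ is generated by running $P$ from the node $v$. Define $P^\omega(b\mid v):=P(b\mid v)F(vb)/F(v)$. These two numbers sum to $1$, and their products along a path telescope to the stated formula. Using estimates of the next-bit probabilities, we can sample $z$ within any inverse-polynomial statistical distance. Hence we can estimate $F(v)$ within any inverse-polynomial error. Since $1\le F(v)\le\poly(|y|)$, the same holds for the quotient.
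\end{proof}

\begin{theorem}\label{t:rank}
Let $P$ be an estimable family of $(1/r)$-smooth models, where $r\le\poly(|y|)$ is efficiently computable. There are functions $N=N_y\colon\bin^n\to[1,\infty)$ and a code such that $|\Enc(x)|\le\log N(x)+6$ for all good coins. Moreover, for every injective map $\Phi\colon\bin^n\to\bin^*$ and every real $a$,
\[
\Prob_{x\sim P}\big[\log N(x)>|\Phi(x)|+a\big]\le11\cdot2^{-a/2}.
\]
\end{theorem}

\begin{proof}
Let $m:=n\lceil\log r\rceil+1$, and define
\[
\nu(x):=\frac1m+\E_{z\sim P}\min\Big\{\frac{P(x)}{P(z)},\frac{P(z)}{P(x)}\Big\},\qquad N(x):=\frac{\nu(x)}{P(x)} .
\]
Each $z$ with $P(z)\ge P(x)$ contributes $P(x)$ to $\nu(x)$, so $N(x)\ge|\{z:P(z)\ge P(x)\}|\ge1$. Applying this to a least probable member of the set $\{x:N(x)\le L\}$ shows that
\begin{equation}\label{e:count}
|\{x:N(x)\le L\}|\le L\qquad\text{for all }L>0.
\end{equation}
Also, $N(x)\le2/P(x)\le2^m$. By smoothness, $P(x)$ can be estimated with any inverse-polynomial \emph{relative} error. Since $\nu(x)\ge1/m$, sampling gives such estimates for $\nu(x)$ and $N(x)$ as well.

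\emph{The code.} For an integer $0\le\ell\le m+1$, put
\[
\omega_\ell(x):=\frac{\cl(2-2^{-\ell}N(x))}{2^\ell P(x)}=\frac{\psi(2^{-\ell}N(x))}{\nu(x)},\qquad\text{where }\psi(s):=s\cdot\cl(2-s).
\]
The function $\psi$ takes values in $[0,1]$ and is Lipschitz in $\ln s$. So $\omega_\ell$ takes values in $[0,m]$ and is estimable, with $\ell$ included in the index. By \eqref{e:count}, we have $\E_{z\sim P}\omega_\ell(z)\le2$. Hence $P^{\omega_\ell}(x)\ge2^{-\ell}/3$ whenever $N(x)\le2^\ell$.

The encoder computes an estimate $\hat N\in[N(x),2N(x)]$ and sets $\ell:=\lceil\log\hat N\rceil\le\log N(x)+2$. We amplify this estimate so that it is valid for all $x$ at once, except with probability $2^{-k-1}$. The encoder then applies the prefix-free code of Corollary~\ref{c:code} to $P^{\omega_\ell}$, with parameter $k+2$. The result has length at most $\ell+\log3+2+1/3\le\ell+4$, and the encoder pads it to exactly $\ell+4$ bits. The decoder reads $\ell$ from the length and runs the decoder for $P^{\omega_\ell}$.

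\emph{The comparison.} For $0\le j<m$, let $X_j:=\{x:2^{-j-1}<P(x)\le2^{-j}\}$, and let $\mu_j$ be its probability. These sets partition $\bin^n$, and $|X_j|\le2^{j+1}\mu_j$. Every $x\in X_j$ satisfies
\[
\nu(x)\le\nu_j:=\frac1m+\sum_i\mu_i2^{1-|i-j|},\qquad\text{and}\qquad\sum_{0\le j<m}\nu_j\le7 .
\]
The $i$-th shortest binary string has length $\lfloor\log i\rfloor$. Since $\Phi$ is injective,
\[
\sum_{x\in X_j}2^{-|\Phi(x)|/2}\le\sum_{i=1}^{|X_j|}\sqrt{2/i}\le2\sqrt{2|X_j|}\le4\sqrt{2^j\mu_j}.
\]
By the Cauchy--Schwarz inequality,
\[
\E_{x\sim P}\sqrt{N(x)\,2^{-|\Phi(x)|}}
=\sum_j\sum_{x\in X_j}\sqrt{P(x)\nu(x)}\;2^{-|\Phi(x)|/2}
\le4\sum_j\sqrt{\mu_j\nu_j}\le4\sqrt7<11 .
\]
Markov's inequality completes the proof.
\end{proof}

\subsubsection{Incompressibility and Uniform Next-Bit Pseudoentropy}

We use the definition in \cite{HLN24}. Let $X\sim\D_n$, and let $I$ be uniform in $[m(n)]$. The family $\D$ has \emph{uniform next-bit pseudoentropy} $\kappa$ if for every polynomial $p$ there is a random variable $Y$, jointly distributed with $X_{<I}$, with two properties. First, $\Ent(Y\mid X_{<I})\ge\kappa(n)/m(n)-1/p(n)$. Second, uniform randomized polynomial-time algorithms cannot distinguish $(X_{<I},Y)$ from $(X_{<I},X_I)$.

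\begin{lemma}[{\cite{VZ12,HMS23}; see \cite[Lemma 4.22]{HLN24}}]\label{l:vz}
Suppose that $\D$ does not have uniform next-bit pseudoentropy $\kappa$. Then there is a randomized polynomial-time algorithm $A$ with positive outputs such that the model
\[
P(b\mid v):=\E_{R}\Big[\frac{A(v,b;R)}{A(v,0;R)+A(v,1;R)}\Big]
\]
satisfies $\E_{x\sim\D_n}\log(1/P(x))=\Ent(\D_n)+\mathrm{KL}(\D_n\,\|\,P)\le\kappa(n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:hms}]
We follow the argument of \cite{HMS23,HLN24}, using the new code. The definition of pseudoentropy allows any inverse-polynomial slack. So if $\D$ does not have pseudoentropy $\kappa$, then for some polynomial $q$ it does not have pseudoentropy $\kappa-1/q$. Apply Lemma~\ref{l:vz} to this smaller bound. The resulting model is estimable by sampling $R$. Corollary~\ref{c:code} with $k:=q(n)+n$ gives a scheme of expected length at most $\kappa(n)$ for infinitely many $n$. Hence $\D$ is not $\kappa$-incompressible. For the second statement, start from $\kappa-2$ and use the prefix-free code.
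\end{proof}

\section{One-Way Functions, Sharp Coding, and Symmetry of Information}

In this section we prove Theorems~\ref{t:main} and~\ref{t:ae}. Theorem~\ref{t:main} is the combination of Lemmas~\ref{l:forward} and~\ref{l:back}.

\subsection{Coding and Symmetry of Information in the Absence of One-Way Functions}

\begin{lemma}\label{l:forward}
In Theorem~\ref{t:main}, Item 1 implies Items 2--5.
\end{lemma}

\begin{proof}
Fix $\D$ and $q\ge1$. Put $r:=(32nq(n))^2$ and $k:=4nq(n)$. Apply Corollary~\ref{c:model} to the distribution of the concatenation $yx$. This gives an estimable $(1/r)$-smooth model $M$ on $\bin^{2n}$. For infinitely many $n$, the string $yx$ is $r$-typical with probability at least $1-1/r$; fix such an $n$. This is our only use of Item 1, so all the conclusions below hold on the same input lengths.

From $M$ we obtain three estimable families of $(1/r)$-smooth models:
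\begin{itemize}
\item the model $M(x\mid y)$ of the second half, indexed by $y$;
\item the model $M(y)$ of the first half, indexed by $1^n$;
\item the model $M(yx)$ itself, indexed by $1^n$.
\end{itemize}
If $yx$ is typical, then
\begin{equation}\label{e:typ}
\min\Big\{\frac{M(x\mid y)}{\D_n(x\mid y)},\ \frac{M(y)}{\D_n(y)},\ \frac{M(yx)}{\D_n(x,y)}\Big\}\ge2^{-8n/r}\ge2^{-1/(4q(n))}\ge\frac12 ,
\end{equation}
where $\D_n(y)$ is the marginal probability. In particular, every set $E$ of pairs satisfies
\begin{equation}\label{e:transfer}
\Prob_{\D_n}[E]\le2\Prob_M[E]+1/r .
\end{equation}
All codes below use the parameter $k$, which the decoder computes from $n$.

\emph{Items 2 and 3.} Apply Corollary~\ref{c:code} to $M(\cdot\mid y)$. The decoding error is at most $2^{1-k}\le2^{-n}$ on every input. For a typical pair and good coins, \eqref{e:typ} bounds the length by $\log(1/\D_n(x\mid y))+1/(2q(n))$. This event has probability at least $1-1/r-2^{-k}\ge1-1/q(n)$.

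For a typical pair, the same length bound holds in expectation over the coins. By smoothness, the other pairs contribute at most $(n\log r+3)/r\le1/(2q(n))$ to the expected length. The prefix-free code is treated in the same way. This proves Item 2. Prepending a description of the decoder to the codeword proves Item 3.

\emph{Item 4.} Apply Theorem~\ref{t:rank} to $M(\cdot\mid y)$. For some polynomial $p$, every pair satisfies $\rK^{p(n)}(x\mid y)\le\log N_y(x)+O(1)$, and the encoder finds such a program except with probability $2^{-k}$. For each $y$, let $\Phi(x)$ be a shortest program for $x$ given $y$. This map is injective. Theorem~\ref{t:rank} and \eqref{e:transfer} give
\[
\Prob_{\D_n}\big[\log N_y(x)>\K(x\mid y)+a\big]\le22\cdot2^{-a/2}+1/r,
\]
and hence
\begin{equation}\label{e:tail}
\Prob_{\D_n}\big[\rK^{p(n)}(x\mid y)>\K(x\mid y)+a\big]\le O(2^{-a/2})+1/r .
\end{equation}
The programs found by the encoder satisfy the same bound with $1/r+2^{-k}\le1/q(n)$ in place of $1/r$. We may take $p$ large enough that $\rK^{p(n)}(x\mid y)\le n+O(1)$ always holds. Summing \eqref{e:tail} over the integers $0\le a\le n+O(1)$ then bounds the expectation by a constant.

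\emph{Item 5.} Apply the prefix-free code of Corollary~\ref{c:code} to all three families. By \eqref{e:typ}, there is a polynomial $p$ such that for $t\ge p(n)$ and every typical pair, each of the differences
\[
\rKP^t(x\mid y)-\log\tfrac1{\D_n(x\mid y)},\qquad
\rKP^t(y\mid1^n)-\log\tfrac1{\D_n(y)},\qquad
\rKP^t(x,y\mid1^n)-\log\tfrac1{\D_n(x,y)}
\]
is at most a constant. By \eqref{e:kraft}, each is below $-a/3$ with probability at most $2^{-a/3}$. Since $\D_n(x,y)=\D_n(x\mid y)\D_n(y)$, the quantity $\Delta_{\rKP^t}(x,y)$ equals the sum of the first two differences minus the third. Therefore $\Prob[|\Delta_{\rKP^t}|>a]\le O(2^{-a/3})+1/r$.

The proof of \eqref{e:tail} also applies to all three families, and $\rK^t\ge\K-O(1)$ always holds. After enlarging $p$, each term of $\Delta_{\rK^t}$ thus differs from the corresponding term of $\Delta_\K$ by more than $a/3$ with probability at most $O(2^{-a/6})+1/r$. A union bound completes the proof, because $3/r\le1/q(n)$.
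\end{proof}

\subsection{Inverting Functions from Coding or Symmetry of Information}

The converse follows the argument of Longpr\'e and Watanabe \cite{LW95}, as do \cite{HILNO23,HLN24}.

\begin{lemma}\label{l:back}
In Theorem~\ref{t:main}, each of Items 2--5 implies Item 1.
\end{lemma}

\begin{proof}
Let $f$ be a length-preserving polynomial-time function. Let $\D_n$ be the distribution of $(x,y)=(x,f(x))$ for uniform $x\in\bin^n$, and take $q:=10$. Then $\D_n(x\mid y)=1/|f^{-1}(y)|$. We claim that each item gives a polynomial $p$ such that, for infinitely many $n$,
\begin{equation}\label{e:inv}
\rK^{p(n)}(x\mid y)\le\log|f^{-1}(y)|+O(1)
\end{equation}
with probability at least $1/2$.
\begin{itemize}
\item Under Item 2, Markov's inequality shows that, except with probability $3\cdot2^{-n}$, the codeword is one that the decoder maps to $x$ with probability at least $2/3$. This gives \eqref{e:inv}.
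\item Item 3 gives \eqref{e:inv} directly.
\item Under Item 4, use $\K(x\mid y)\le\log|f^{-1}(y)|+O(1)$ and take $a$ to be a large constant.
\item Under Item 5, take $a$ to be a large constant and $t$ a large polynomial. Then $\rKP^t(x,y\mid1^n)\le n+O(1)$. By \eqref{e:kraft}, we have $\rKP^t(y\mid1^n)\ge n-\log|f^{-1}(y)|-3$ except with probability $1/8$. Now \eqref{e:inv} follows from $\Delta_{\rKP^t}\le a$ and $\rK^t\le\rKP^t$.
\end{itemize}

Given $y$, choose a uniform length up to $n+O(1)$ and a uniform program of that length, and run the program on $y$ for $p(n)$ steps. Each $x\in f^{-1}(y)$ that satisfies \eqref{e:inv} is output with probability $\Omega(1/(n|f^{-1}(y)|))$. The image $y$ has probability $|f^{-1}(y)|/2^n$. Summing over the at least $2^{n-1}$ strings $x$ that satisfy \eqref{e:inv}, we invert $f$ with probability $\Omega(1/n)$ for infinitely many $n$. So $f$ is not one-way.
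\end{proof}

\subsection{The Almost-Everywhere Version}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
The proofs of Lemmas~\ref{l:forward} and~\ref{l:back} work one input length at a time. With the second item of Corollary~\ref{c:model}, they give the first assertion.

For the second assertion, we encode the increments between successive approximations to $\D_n$, as in the classical proof of the coding theorem. For $j\ge1$, let $r_j:=8n4^j$ and $M_j:=M_{n,r_j}$. An $r_j$-typical string satisfies $M_j(x)\ge(1-2n/r_j)\D_n(x)$. So the statistical distance between $M_j$ and $\D_n$ is at most $(2n+1)/r_j\le4^{-j}$.

Put $M_0(x):=0$ and $\delta_j(x):=\max\{0,\,M_j(x)-M_{j-1}(x)\}$. Then $\sum_x\delta_j(x)\le5\cdot4^{-j}$ for every $j\ge1$. Define
\[
\omega_j(x):=4^j\,\frac{\delta_j(x)}{M_j(x)}\in[0,4^j].
\]
By smoothness, we can estimate $M_j(x)$ and $M_{j-1}(x)$ with small relative error, so $\omega_j$ is estimable with index $(1^n,1^{r_j})$. Its mean under $M_j$ is at most $5$. Lemma~\ref{l:reweight} therefore gives an estimable family of models with
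\[
M_j^{\omega_j}(x)\ge4^j\delta_j(x)/6 .
\]

Given $k$, let $J\ge1$ be least with $r_J\ge k$. With probability at least $1-1/k$, the sample $x$ is $r_J$-typical for $M_J$. In that case
\[
\sum_{j=1}^J\delta_j(x)\ge M_J(x)\ge\D_n(x)/2 .
\]
So some $j\le J$ has $\delta_j(x)\ge2^{-j-1}\D_n(x)$, and hence $M_j^{\omega_j}(x)\ge2^j\D_n(x)/12$. By Corollary~\ref{c:code} with parameter $2$, the string $x$ has a codeword $e$ for this model with
\[
|e|\le\log\frac1{\D_n(x)}-j+5 .
\]
The description $1^j0e$ has length at most $\log(1/\D_n(x))+6$. A single randomized algorithm, which does not depend on $k$, recovers $x$ from this description and $1^n$ with probability at least $3/4$. Its running time is $\poly(n,4^j)\le\poly(n,k)$.
\end{proof}

\end{document}
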